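\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{dash}{\medskipamount}{\medskipamount}{\itshape}{}{\bfseries}{ ---}{.5em}{}
\theoremstyle{dash}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newenvironment{demo}{\par\noindent\textsc{Proof} --- }{\ \textbf{Q.E.D.}\par\medskip}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}

\title{A counting proof of the direct extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{A theorem of Ayoub says that a normal subgroup $N$ of a finite group $G$ is a direct factor as soon as $G$ is abstractly isomorphic to $N\times G/N$. We prove it by comparing two sums over centralizers. The first shows that $G$ is the product of $N$ and its centralizer, and the second produces a complement to $N$ inside that centralizer. The argument uses no induction, no Remak--Krull--Schmidt theorem and no structure theory of commutative groups.}
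\end{abstract}

\tableofcontents

\bigskip

NOTATIONS:
\begin{itemize}
\item $G$, $N$, $X$, $Y$, \dots\ \emph{are finite groups, and $|X|$ is the order of $X$}
\item $N\unlhd G$: \emph{$N$ is normal in $G$}
\item $\mathcal{Z}(X)$: \emph{the center of $X$}
\item $X^n$: \emph{the set of $n$-tuples of elements of $X$, multiplied entry by entry}
\item $C_Y(u)$: \emph{for a subgroup $Y$ of $X$ and $u\in X^n$, the group of elements of $Y$ that commute with every entry of $u$; likewise when $u$ is an element or a subgroup of $X$}
\item $\Hom(X,A)$: \emph{for $A$ commutative, the group of homomorphisms $X\to A$ under pointwise multiplication}
\end{itemize}

\section{Statement of the theorem}

Our aim is a short proof of the following result of Ayoub [1].

\begin{theorem}
Let $1\to H\to G\to K\to 1$ be an exact sequence of finite groups. If there is any isomorphism $G\simeq H\times K$, then the sequence is a direct extension: the image of $H$ is a direct factor of $G$.
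\end{theorem}

Writing $N$ for the image of $H$, we obtain an equivalent form, which is the one we shall prove.

\begin{theorem}\label{main}
Let $G$ be a finite group, $N\unlhd G$ and $Q=G/N$. If $G\simeq N\times Q$, then there is a subgroup $K_0\unlhd G$ with $G=N.K_0$ and $N\cap K_0=1$.
\end{theorem}

Ayoub treats commutative groups and perfect groups first, and then analyses a minimal counter-example with the help of the Remak--Krull--Schmidt theorem. Goldstein and Guralnick [3] extended the result to finitely generated profinite groups.

The proof below builds on two known ideas. One is the double count behind Gallagher's inequality $k(G)\leq k(N)\,k(G/N)$ for numbers of conjugacy classes, together with its equality case [2]; we apply it to tuples. The other is the classical count of homomorphisms that proves the analogous statement for modules of finite length, a case of Miyata's theorem [5] (see for instance [4]). The step that appears to be new is to sum this second count over the centralizers of all tuples. No result of these papers is assumed.

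\section{Two preliminary general results}

In this section we fix an integer $n\geq 1$ and a finite commutative group $A$.

\begin{definition}
For a finite group $X$, put $h(X)=|\Hom(X,A)|$ and
$$
S(X)=\sum_{u\in X^n}|C_X(u)|,\qquad T(X)=\sum_{u\in X^n}h\big(C_X(u)\big).
$$
\end{definition}

These three numbers depend only on the isomorphism class of $X$.

\begin{proposition}\label{mult}
$S(X\times Y)=S(X)\,S(Y)$ and $T(X\times Y)=T(X)\,T(Y)$.
\end{proposition}

\begin{demo}
A tuple in $X\times Y$ is a pair $(u,v)\in X^n\times Y^n$, and its centralizer is $C_X(u)\times C_Y(v)$. The order is multiplicative on direct products, and so is $h$, because $A$ is commutative. Hence both sums factor.
\end{demo}

\begin{proposition}\label{hom}
If $Y\unlhd X$, then $h(X)\leq h(Y)\,h(X/Y)$. Equality holds if and only if every homomorphism $Y\to A$ extends to $X$.
\end{proposition}

\begin{demo}
Restriction $\Hom(X,A)\to\Hom(Y,A)$ is a group homomorphism whose kernel is isomorphic to $\Hom(X/Y,A)$. Its image therefore has order $h(X)/h(X/Y)$.
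\end{demo}

\section{The proof of the theorem}

Let $G$, $N$ and $Q$ be as in Theorem \ref{main}. We take
$$
n=|N|,\qquad A=\mathcal{Z}(N),\qquad C=C_G(N).
$$
Since $G\simeq N\times Q$, Proposition \ref{mult} gives
\begin{equation}\label{eq}
S(G)=S(N)\,S(Q),\qquad T(G)=T(N)\,T(Q).
\end{equation}

Write $\bar u\in Q^n$ for the image of $u\in G^n$. For $q=(q_1,\dots,q_n)\in Q^n$, let $F_q$ be the set of $u\in G^n$ with $\bar u=q$. Viewing each $q_i$ as a coset of $N$, we have $F_q=q_1\times\dots\times q_n$. For every $u\in G^n$, the projection $G\to Q$ restricts to a homomorphism
$$
\pi_u\colon C_G(u)\longrightarrow C_Q(\bar u),\qquad \ker\pi_u=C_N(u).
$$
Finally, let $w\in N^n$ be a tuple listing all the elements of $N$. Then $C_G(w)=C$, $C_N(w)=A$ and $C_Q(\bar w)=Q$.

\begin{proposition}\label{onto}
Every $\pi_u$ is surjective. In particular, $G=N.C$.
\end{proposition}

\begin{demo}
For each $u\in G^n$ we have
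\begin{equation}\label{one}
|C_G(u)|\leq |C_Q(\bar u)|\,|C_N(u)|,
\end{equation}
with equality exactly when $\pi_u$ is surjective. Fix $q\in Q^n$. For $x\in N$, the set $q_i\cap C_G(x)$ is either empty or a coset of $C_N(x)$. Counting in two ways the pairs $(u,x)\in F_q\times N$ such that $x$ commutes with every entry of $u$, we get
$$
\sum_{u\in F_q}|C_N(u)|=\sum_{x\in N}\ \prod_{i=1}^n|q_i\cap C_G(x)|\leq\sum_{x\in N}|C_N(x)|^n=S(N).
$$
The last equality is the same double count on $N^n\times N$. Summing \eqref{one} over $G^n$ now yields
$$
S(G)\leq\sum_{q\in Q^n}|C_Q(q)|\sum_{u\in F_q}|C_N(u)|\leq S(Q)\,S(N).
$$
The two ends are equal by \eqref{eq}, so \eqref{one} is an equality for every $u$. For $u=w$, this says that $C$ maps onto $Q$, that is, $G=N.C$.
\end{demo}

\begin{proposition}\label{retr}
The identity of $A$ extends to a homomorphism $\rho\colon C\to A$.
\end{proposition}

\begin{demo}
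By Proposition \ref{onto}, $C_G(u)/C_N(u)\simeq C_Q(\bar u)$ for each $u\in G^n$. Thus Proposition \ref{hom} gives
\begin{equation}\label{two}
h\big(C_G(u)\big)\leq h\big(C_Q(\bar u)\big)\,h\big(C_N(u)\big).
\end{equation}
Fix $q\in Q^n$. As $C$ maps onto $Q$, we can choose $c\in F_q$ with all its entries in $C$. The map $v\mapsto cv$ is a bijection from $N^n$ to $F_q$, and $C_N(cv)=C_N(v)$ because the entries of $c$ centralize $N$. Hence $\sum_{u\in F_q}h(C_N(u))=T(N)$. Summing \eqref{two} over $G^n$ yields
$$
T(G)\leq\sum_{q\in Q^n}h\big(C_Q(q)\big)\sum_{u\in F_q}h\big(C_N(u)\big)=T(Q)\,T(N).
$$
The two ends are equal by \eqref{eq}, so \eqref{two} is an equality for every $u$. For $u=w$, this reads $h(C)=h(C/A)\,h(A)$. By Proposition \ref{hom}, every homomorphism $A\to A$ extends to $C$.
\end{demo}

To finish, put $K_0=\ker\rho$. Since $\rho$ is the identity on $A$, we have $C=A.K_0$ and $A\cap K_0=1$. Therefore $G=N.C=N.K_0$. Also $N\cap K_0=A\cap K_0=1$, because $K_0\subseteq C$ and $N\cap C=A$. Lastly, $N$ centralizes $K_0$, so $K_0$ is normal in $N.K_0=G$. This proves Theorem \ref{main}. \textbf{Q.E.D.}

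\section{Some further remarks}

\begin{enumerate}
\item The isomorphism $G\simeq N\times Q$ was used only to obtain \eqref{eq}. Together with Proposition \ref{mult}, the proof therefore gives a numerical criterion: \emph{a normal subgroup $N$ of a finite group $G$ is a direct factor if and only if both equalities \eqref{eq} hold, with $Q=G/N$, $n=|N|$ and $A=\mathcal{Z}(N)$.}

\item Neither equality can be dropped from this criterion. For commutative $X$ we have $S(X)=|X|^{n+1}$, so the first equality holds for the subgroup of order $2$ in $\Z/4\Z$. When $A=1$ we have $T(X)=|X|^n$, so the second holds for the alternating subgroup of the symmetric group on four letters. Neither of these subgroups is a direct factor.

\item Some finiteness hypothesis is necessary: an infinite commutative counter-example is given in section 6 of the arXiv version of [1].
\end{enumerate}

\bigskip

BIBLIOGRAPHY:
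\begin{enumerate}
\item The direct extension theorem: \emph{J. Ayoub}, J. Group Theory 9 (2006), 307--316; arXiv:math/0403230.
\item The number of conjugacy classes in a finite group: \emph{P. X. Gallagher}, Math. Z. 118 (1970), 175--179.
\item The direct product theorem for profinite groups: \emph{D. Goldstein and R. M. Guralnick}, J. Group Theory 9 (2006), 317--322.
\item Solution to a problem on split exact sequences: \emph{M. Hochster}, Math 614 course notes, University of Michigan, Fall 2008.
\item Note on direct summands of modules: \emph{T. Miyata}, J. Math. Kyoto Univ. 7 (1967), 65--69.
\end{enumerate}

\end{document}
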